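\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Exact discrete deformations of associative algebras and piecewise polynomial solutions of the associativity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete oriented associativity equation is extended to lattices whose nodes are themselves unknown. It is shown that a consistent rank one reduction of this system is an exact discretization: each of its solutions defines a piecewise quadratic solution of the continuous oriented associativity equation and, in the presence of a metric, a piecewise cubic solution of the WDVV equation. Every semisimple solution of these equations, in any dimension, is proved to be locally a limit of such splines. The error is of second order, and the unit and the metric are preserved. It is also shown that on the usual lattices of shifts and $q$-shifts, in dimension at least three, a limit deformation is constant near any generic algebra.
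\end{abstract}

\section{Introduction}

Since the work of Gerstenhaber [1], algebras have been deformed by letting their structure constants vary. Among the best studied deformations of commutative algebras are those with a vector potential,
\begin{equation}
C_{jk}^{l}(x)=\frac{\partial^{2}\Phi^{l}}{\partial x^{j}\partial x^{k}},\qquad j,k,l=1,\dots,N. \label{pot}
\end{equation}
Let $J=\Phi'$ be the Jacobi matrix of $\Phi$ and $C_j=\partial J/\partial x^j$. Associativity is the oriented associativity equation [4,5]
\begin{equation}
C_jC_k=C_kC_j. \label{oae}
\end{equation}
Here $x$ ranges over a domain $U$ in $V=\K^N$, $N\ge2$, and $\Phi$ is smooth if $\K=\R$ and holomorphic if $\K=\mathbb C$. A solution is called \emph{semisimple} if all its algebras are isomorphic to $\K^N$. It \emph{has the unit} $e\in V$ if $Je-x$ is constant. It \emph{has the metric} $\eta$, a constant nondegenerate symmetric matrix, if $\eta J$ is symmetric. In that case $\eta\Phi=\operatorname{grad}F$, and (\ref{oae}) is the WDVV equation for the prepotential $F$ [2--4]. Quasihomogeneity is not assumed.

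Konopelchenko [6] introduced deformations driven by the shifts $T_j$ and differences $\Delta_j=T_j-1$. From his central system he obtained the discrete oriented associativity equation (equation (44) of [6])
\begin{equation}
C_j\,T_jC_k=C_k\,T_kC_j,\qquad C_{jk}^l=\Delta_j\Delta_k\Phi^l, \label{kon}
\end{equation}
which also has a $q$-difference form. Other versions are given in [6--8]. Their relation to (\ref{oae}) is a formal limit of the equations. This leaves open whether a given \emph{solution} of (\ref{oae}) is a limit of discrete solutions. Moreover, (\ref{kon}) imposes only a shifted substitute for associativity.

A second line of work is geometric. Semisimple solutions of the WDVV equation correspond to flat Egorov metrics [4]. Their discrete analogs, the Egorov lattices, were found by Schief (see the account in [10]) and by Akhmetshin, Krichever and Volvovski [9], and were studied by Doliwa and Santini [10]. As far as we know, no solution of the WDVV equation has been attached to such a lattice. Bobenko, Matthes and Suris [11] proved first order convergence, with all derivatives, for conjugate and circular lattices. They do not impose the Egorov constraint.

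In this paper the deformation parameters $x^j$ in (\ref{kon}) become unknown functions on the lattice. We prove three results.

1) A rank one reduction of the resulting system is an \emph{exact} discretization (Theorem 1). Each of its solutions assigns a strictly associative algebra to every simplex of a triangulation. The potentials of these algebras join into a spline which solves the continuous equation (\ref{oae}).

2) \emph{Every} semisimple solution of (\ref{oae}) is a limit of such splines, on any cube in canonical coordinates (Theorem 2). In particular, a real semisimple WDVV prepotential is locally within $O(h^2)$, in the $C^2$ norm, of a $C^2$ piecewise cubic solution of the same equation with cells of size $h$.

3) This fails for equation (\ref{kon}) itself (Theorem 3). For $N\geq3$ its limits are constant near any generic algebra, and the Frobenius manifold $A_3$ is not a limit in any flat coordinates.

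In the metric case our lattices are Egorov lattices. Their consistency and orthogonality properties are known [9,10], and we rederive them without a metric. What we claim as new are the three theorems.

Section 2 introduces the lattice system and solves its initial value problem. The splines are constructed in section 3, and their convergence is proved in section 4. Section 5 treats the rectangular lattices.

\section{Discrete deformations on a moving lattice}

Let $Q=\{0,1,\dots,M\}^N$. Denote by $\ep_j$ the unit lattice vectors and put $\ep=\sum_j\ep_j$, $|n|=\sum_jn_j$, $T_jf(n)=f(n+\ep_j)$. A formula is imposed wherever all its terms are defined, and sums are always written explicitly. For functions $x,\varphi:Q\to V$ and $J:Q\to\operatorname{End}V$ consider the system
\begin{gather}
\Delta_j\varphi=J\,\Delta_jx, \label{jac}\\
\Delta_jJ\cdot T_j\Delta_kJ=\Delta_kJ\cdot T_k\Delta_jJ. \label{quasi}
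\end{gather}
The first equation says that $J$ is the difference Jacobi matrix of $\varphi$ with respect to $x$. For $x=n$ the system is (\ref{kon}), and for $x^j=(1+q)^{n_j}$ it is the $q$-difference version of (\ref{kon}).

Equation (\ref{quasi}) is equivalent to the identity in $\lambda$
\begin{equation}
(1+\lambda\Delta_jJ)\,T_j(1+\lambda\Delta_kJ)=(1+\lambda\Delta_kJ)\,T_k(1+\lambda\Delta_jJ), \label{lax}
\end{equation}
which is the compatibility condition for $T_j\Psi=\Psi(1+\lambda\Delta_jJ)$. Refactorizations of this kind are familiar from Yang--Baxter maps [12] and skew parallelogram nets [13].

In a semisimple algebra, multiplication by a primitive idempotent is a projector onto that idempotent. We ask the edges of the lattice to have the same property.

\medskip
\textbf{Definition.} A \emph{lattice deformation} of step $h>0$ is a pair $(x,J)$ obeying (\ref{quasi}) such that $P_j=\Delta_jJ/h$ is a projector of rank one, $\pi_j=\Delta_jx/h$ spans its image, and $\rho_{jk}=1-\tr P_jP_k\ne0$ for $j\ne k$.
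\medskip

The potential $\varphi$ will be found in section 3. First we turn the definition into an explicit recursion. For $j\neq k$ the existence of $J$ and $x$ means that
\begin{equation}
P_j+T_jP_k=P_k+T_kP_j,\qquad \pi_j+T_j\pi_k=\pi_k+T_k\pi_j. \label{closed}
\end{equation}
Since $\rho_{jk}\neq0$, the images of $P_j$ and $P_k$ are different lines. So both sides of (\ref{quasi}) vanish. Write
\[
P_j=v_jw_j,\qquad w_jv_j=1,\qquad \pi_j=H_jv_j,\qquad \beta_{jk}=w_jv_k/h\quad(j\ne k),
\]
with columns $v_j$ and rows $w_j$. Then $\rho_{jk}=1-h^2\beta_{jk}\beta_{kj}$.

Multiply the first equation in (\ref{closed}) by $P_j$ on the left. This gives $P_j(1-P_k)=P_j\,T_kP_j$, a matrix with nonzero trace. Hence the row of $T_kP_j$ is proportional to $w_j(1-P_k)$, and $T_kP_j\cdot P_k=0$. By symmetry $T_jP_k\cdot P_j=0$. Multiplication by $P_j$ on the right now gives $(1-P_k)P_j=T_kP_j\cdot P_j$, which determines the column of $T_kP_j$. Therefore
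\begin{equation}
T_kP_j=\frac{(1-P_k)P_j(1-P_k)}{\rho_{jk}}. \label{proj}
\end{equation}
Applying $w_j$ to the second equation in (\ref{closed}) determines $T_k\pi_j$. With a choice of scale for $T_kv_j$, the result is the central system
\begin{equation}
T_kv_j=v_j-h\beta_{kj}v_k,\qquad
T_kw_j=\frac{w_j-h\beta_{jk}w_k}{\rho_{jk}},\qquad
T_kH_j=\frac{H_j-h\beta_{jk}H_k}{\rho_{jk}}. \label{cs}
\end{equation}

Conversely, let (\ref{cs}) hold on an elementary square. Then (\ref{proj}) holds, and $P_j\,T_jP_k=T_jP_k\cdot P_j=0$. The sum $P_j+T_jP_k$ is the projector onto the span of $v_j,v_k$ along $\ker w_j\cap\ker w_k$, so it is symmetric in $j,k$. The rows $w_j,w_k$ are independent, so there is a vector $b$ with $H_j=w_jb$ and $H_k=w_kb$. Since $H$ and $w$ obey the same linear equation, $\pi=Pb$ on all four edges. Thus both equations in (\ref{closed}) hold, and so does (\ref{quasi}).

It remains to check consistency on a three-dimensional cube. Let $j,k,l$ be distinct. Shifting $v_j$ first in the direction $k$ and then in the direction $l$ gives
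\[
(1-T_kP_l)(1-P_k)v_j=(1-P_k-T_kP_l)v_j,
\]
which is symmetric in $k,l$. The shifted row is proportional to $w_j(1-P_k-T_kP_l)$, and its scale is fixed by $wv=1$. The rows $w_k$, $T_kw_l$, $T_kT_lw_j$ are biorthogonal to the corresponding columns, and they are combinations of $w_j,w_k,w_l$. So the latter rows are independent. Hence one vector $b$ gives $H=wb$ on the whole cube, and the equations for $H$ are consistent too.

Induction on $|n|$ now gives the following statement.

\medskip
\textbf{Proposition.} \emph{Prescribe $x(0)$, $J(0)$ and, on the edges of the $j$-th coordinate axis for each $j$, arbitrary $v_j,w_j,H_j$ with $w_jv_j=1$. As long as no $\rho_{jk}$ vanishes, (\ref{cs}) extends these data uniquely to $Q$. If in addition no $H_j$ vanishes, the result is a lattice deformation. All lattice deformations arise in this way.}
\medskip

Both reductions propagate from the axes. If $H_j=w_je$ on the axes, then by (\ref{cs}) this holds everywhere, and $Je-x$ is constant. If $\eta J(0)$ and the matrices $\eta P_j$ on the axes are symmetric, then by (\ref{proj}) $\eta J$ is symmetric everywhere. In the second case the quadrilaterals of $x$ are planar and $\eta(\pi_j,T_j\pi_k)=0$, which is the definition of an Egorov lattice.

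\section{Associativity and piecewise polynomial potentials}

Let $j\neq k$, let $S$ be a set of indices containing neither of them, and put $n'=n+\ep_j+\sum_{l\in S}\ep_l$. Then
\begin{equation}
w_j(n)\,v_k(n')=0,\qquad w_k(n')\,v_j(n)=0. \label{orth}
\end{equation}
For empty $S$ this was shown above. By (\ref{cs}), adding an index $l$ to $S$ replaces $v_k$ by a combination of $v_k,v_l$, and $w_k$ by a combination of $w_k,w_l$. So (\ref{orth}) follows by induction on $S$, for all $k$ at once. For Egorov lattices it is contained in Lemma 2.1 of [9].

Place the node $n$ at the point $u=hn$ of the cube $B=[0,Mh]^N$. The hyperplanes $u^j\in h\mathbb Z$ and $u^j-u^k\in h\mathbb Z$ cut $B$ into the simplices of the Freudenthal triangulation [14]. The vertices of a simplex $\sigma$ form a path from some $n$ to $n+\ep$ which uses each direction exactly once. Let $P_j^\sigma$ and $\pi_j^\sigma$ be the values of $P_j$ and $\pi_j$ on the edge of this path with direction $j$. By (\ref{orth}),
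\begin{equation}
P_j^\sigma P_k^\sigma=\delta_{jk}P_j^\sigma,\qquad \sum_jP_j^\sigma=1,\qquad P_j^\sigma\pi_k^\sigma=\delta_{jk}\pi_k^\sigma. \label{idem}
\end{equation}
In particular, the vectors $\pi^\sigma_j$ form a basis of $V$.

Extend $x$ and $J$ to continuous functions on $B$ which are affine on each simplex, and write $\partial_j=\partial/\partial u^j$. On $\sigma$ one has $\partial_jJ=P_j^\sigma$ and $\partial_jx=\pi_j^\sigma$. Therefore
\[
d(J\,dx)=\sum_{j<k}(P^\sigma_j\pi^\sigma_k-P^\sigma_k\pi^\sigma_j)\,du^j\wedge du^k=0.
\]
The forms $J\,dx$ of two simplices have the same restriction to a common face. Since $B$ is simply connected, there is a continuous function $\Phi$ on $B$ with $d\Phi=J\,dx$ on every simplex.

On $\sigma$ the map $u\mapsto x$ is the restriction of an invertible affine map of $\K^N$. So $\Phi=\Phi_\sigma(x)$ there, where $\Phi_\sigma$ is a quadratic polynomial map with Jacobi matrix $J$. In the algebra (\ref{pot}) of $\Phi_\sigma$, multiplication by $\pi_j^\sigma$ is the derivative of $J$ along $\pi^\sigma_j$, which is $P_j^\sigma$. By (\ref{idem}) the multiplication table is
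\[
\pi_j^\sigma\circ\pi_k^\sigma=\delta_{jk}\pi_k^\sigma .
\]
If $Je-x$ is constant, the unit of this algebra is $\sum_j\pi_j^\sigma=\sum_jP_j^\sigma e=e$. If $\eta J$ is symmetric, the form $\eta(\Phi,dx)$ is closed, and we integrate it in the same way to obtain $F$.

Finally, integration along an edge gives
\[
\Delta_j\Phi=\bigl(J+\tfrac h2P_j\bigr)\Delta_jx=J\Delta_jx+\tfrac h2\Delta_jx.
\]
Thus $\varphi=\Phi-hx/2$ solves (\ref{jac}). We have proved

\medskip
\textbf{Theorem 1.} \emph{Every lattice deformation gives a solution of (\ref{jac}), (\ref{quasi}) and a family of quadratic maps $\Phi_\sigma:V\to V$ with the following properties.}

(a) \emph{Each $\Phi_\sigma$ is a semisimple solution of (\ref{oae}), with idempotents $\pi_j^\sigma$.}

(b) \emph{$\Phi_\sigma$ and $\Phi_\tau$ agree on $x(\sigma\cap\tau)$ together with their first derivatives.}

(c) \emph{If $Je-x$ is constant, every $\Phi_\sigma$ has the unit $e$. If $\eta J$ is symmetric, then $\eta\Phi_\sigma=\operatorname{grad}F_\sigma$, where the $F_\sigma$ are cubic solutions of the WDVV equation which agree on common faces together with their first and second derivatives.}
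\medskip

Let $\K=\R$ and let $x$ be injective. Then these polynomials form one function $\Phi$ of class $C^1$ in the interior of $x(B)$, and $F$ is of class $C^2$. The distributional derivatives (\ref{pot}) are bounded functions, with no terms concentrated on the walls, and they satisfy (\ref{oae}) almost everywhere.

As an example take $M=1$, the Euclidean metric, a basis $v_1,\dots,v_N$ of unit vectors and a generic vector $e$. A simplex $\sigma$ is an ordering of the basis, and (\ref{cs}) is the Gram--Schmidt process in that order. If $f^\sigma_j$ is the resulting orthonormal frame and all constants of integration are zero, then
\[
F_\sigma(x)=\sum_j\frac{(f_j^\sigma\cdot x)^3}{6\,f_j^\sigma\cdot e}.
\]

We shall need two equations for the coefficients $\beta_{jk}$. The first follows at once from (\ref{cs}):
\begin{equation}
T_l\beta_{jk}=\frac{\beta_{jk}-h\beta_{jl}\beta_{lk}}{\rho_{jl}},\qquad l\ne j,k. \label{darb}
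\end{equation}
It is a form of the discrete Darboux system. The second expresses the diagonal invariance studied in [9,10]. A path from $n+\ep_j$ to $n+\ep$ can be completed to a simplex by an edge of direction $j$ at either end. So (\ref{idem}) gives $P_j(n+\ep)=P_j(n)$, that is,
\[
v_j(n+\ep)=s_jv_j(n),\qquad w_j(n+\ep)=w_j(n)/s_j .
\]
By (\ref{cs}) and (\ref{orth}), the row $w_j(n)$ annihilates $v_j(n+\ep)-v_j(n+\ep_j)$. Hence $s_j=w_j\,T_jv_j$.

For $k\ne j$ the row $T_kw_j$ is fixed by the projector $P_j+T_jP_k$, and $(T_kw_j)v_j=1$. It follows that $T_kw_j\,(1-T_jP_k)=w_j$, and so
\[
T_ks_j=T_kw_j\,(1-T_jP_k)\,T_jv_j=s_j .
\]
Thus $s_j$ depends only on $n_j$ and can be read off from the data on the $j$-th axis. The second equation is
\begin{equation}
\beta_{jk}(n+\ep)=\frac{s_k(n_k)}{s_j(n_j)}\,\beta_{jk}(n). \label{diag}
\end{equation}

\section{Continuous limit and approximation of semisimple deformations}

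We first recall canonical coordinates and rotation coefficients. This material is standard (see [4,15]). We derive it because neither a unit nor a metric is assumed.

Take a semisimple solution of (\ref{oae}). Let $\pi_j$ be its primitive idempotents, $\omega^j$ the dual 1-forms and $P_j$ the operator of multiplication by $\pi_j$. Then $dJ=\sum_jP_j\omega^j$. Differentiating $P_j^2=P_j$ shows that $\tr(P_k\,dP_j)=0$ for all $j,k$. So the identity $\tr(P_k\,d(dJ))=0$ gives $d\omega^k=0$. Locally $\omega^k=du^k$, and
\[
\partial_jx=\pi_j,\qquad \partial_jJ=P_j,\qquad \sum_ldP_l\wedge du^l=0 .
\]
A \emph{canonical cube} is a smooth map $x:B=[0,r]^N\to U$ with $\partial_jx=\pi_j$. Every point of $U$ is the center of one. The cube is real even if $\K=\mathbb C$.

On a canonical cube write $P_j=v_jw_j$, $\pi_j=H_jv_j$ and $\theta_{jk}=w_j\,dv_k$. Then $d\theta_{jk}=-\sum_l\theta_{jl}\wedge\theta_{lk}$. For $j\ne k$, multiplying $\sum_l dP_l\wedge du^l=0$ by $w_j$ and $v_k$ gives $\theta_{jk}\wedge(du^k-du^j)=0$. Hence $\theta_{jk}\wedge\theta_{kj}=0$ and $d\theta_{jj}=0$. After rescaling $v_j$ and $w_j$ we therefore have
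\begin{equation}
w_j\,dv_j=0,\qquad w_j\,dv_k=-dw_j\,v_k=\beta_{jk}\,(du^k-du^j),\quad j\neq k, \label{theta}
\end{equation}
for some functions $\beta_{jk}$. These relations, the equality $\partial_k\pi_j=\partial_j\pi_k$ and the formula for $d\theta_{jk}$ give, for distinct $j,k,l$,
\begin{gather}
\partial_kv_j=-\beta_{kj}v_k,\qquad \partial_kw_j=-\beta_{jk}w_k,\qquad \partial_kH_j=-\beta_{jk}H_k, \label{c1}\\
\partial_l\beta_{jk}=-\beta_{jl}\beta_{lk},\qquad (\partial_1+\dots+\partial_N)\beta_{jk}=0. \label{c2}
\end{gather}

In the rest of this section a bar marks the objects of the given smooth solution. Put $h=r/M$ and choose the initial data
\begin{equation}
(v_j,w_j,H_j)(m\ep_j)=(\bar v_j,\bar w_j,\bar H_j)\bigl((m+\tfrac12)h\ep_j\bigr),\qquad 0\le m<M. \label{data}
\end{equation}
At the origin let $x,J,\Phi$ and, if present, $F$ take their smooth values. Below, $c$ and the constants in $O(\cdot)$ depend only on the smooth solution and the cube.

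\medskip
\emph{First order estimate.} Let $\alpha(n)$ be the largest deviation of $v_j,w_j,H_j$ at $n$ from the barred quantities at $hn$. Let $\gamma(n)$ be the same for the $\beta_{jk}$. Assume for the moment that
\begin{equation}
\text{the recursion (\ref{cs}) is defined on all of $Q$, and $\alpha,\gamma\le1$.} \label{boot}
\end{equation}
Then $\rho_{jk}=1+O(h^2)$. Also $s_j=1+O(h^2)$, by (\ref{data}) and $\bar w_j\,d\bar v_j=0$. Compare (\ref{cs}), (\ref{darb}), (\ref{diag}) with (\ref{c1}), (\ref{c2}) by Taylor's formula. This gives three bounds.

1) Between $n$ and $n+\ep_k$, $k\neq j$, the errors in $v_j,w_j,H_j$ change by at most $ch(\alpha(n)+\gamma(n)+h)$.

2) Between $n$ and $n+\ep_l$, $l\ne j,k$, the error in $\beta_{jk}$ changes by at most $ch(\gamma(n)+h)$.

3) Between $n$ and $n+\ep$, the error in $\beta_{jk}$ changes by at most $ch^2$.

On the $j$-th axis the errors in $v_j,w_j,H_j$ are $O(h)$. At $n=m\ep_j$ with $m\ge1$, formulas (\ref{orth}), (\ref{theta}) and (\ref{data}) give
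\begin{align*}
\beta_{jk}(n)&=\frac{w_j(n)-w_j(n-\ep_j)}{h}\,v_k(n)=\bar\beta_{jk}(hn)+O(h+\alpha(n)),\\
\beta_{kj}(n)&=w_k(n)\,\frac{v_j(n)-v_j(n-\ep_j)}{h}=\bar\beta_{kj}(hn)+O(h+\alpha(n)).
\end{align*}
At the origin, (\ref{theta}) gives
\[
\beta_{jk}(0)=h^{-1}\bar w_j(h\ep_j/2)\,\bar v_k(h\ep_k/2)=\bar\beta_{jk}(0)+O(h).
\]

Now join an arbitrary $n$ to an axis. For $v_j,w_j,H_j$, lower all coordinates except $n_j$ to zero. For $\beta_{jk}$, first lower all $n_l$ with $l\neq j,k$ to zero. Then, while $n_j$ and $n_k$ are both positive, raise these $n_l$ to $1$ and subtract $\ep$. Each such round subtracts $\ep_j+\ep_k$, so the path ends on the $j$-th or the $k$-th axis.

These paths stay in $Q$ and have $O(1/h)$ steps. Their points $n'$ satisfy $|n'|\le|n|+N$, each value of $|n'|$ occurs at most $N$ times, and the end point has $|n'|\le|n|$. Hence, for $0<L\le1/h$,
\[
h\sum_{n'}e^{Lh|n'|}\le \frac cL\,e^{Lh|n|}.
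\]
Put $A=\max e^{-Lh|n|}\alpha(n)$ and $G=\max e^{-Lh|n|}\gamma(n)$. Summing the bounds 1)--3) along the paths gives
\[
A\le ch+\frac cL(A+G),\qquad G\le ch+cA+\frac cL(A+G),
\]
with $c$ independent of $L$. Substitute the first inequality into the second and fix a large $L$. For small $h$ we obtain $A+G\le ch$. Since $h|n|\le Nr$, this means
\begin{equation}
\alpha+\gamma\le ch\quad\text{on }Q. \label{first}
\end{equation}

\medskip
\emph{Existence on the whole cube.} We now remove the assumption (\ref{boot}). For $0\le t\le1$ the functions $\bar v_j(tu)$, $\bar w_j(tu)$, $\bar H_j(tu)$, $t\bar\beta_{jk}(tu)$ satisfy (\ref{theta})--(\ref{c2}), with derivatives bounded uniformly in $t$. So for them (\ref{boot}) implies (\ref{first}) with one constant $c$.

Fix a small $h$ and consider the set of $t$ for which (\ref{boot}) holds. It contains $t=0$, where all errors vanish. It is open, because (\ref{first}) gives $\alpha,\gamma\le1/2$ and the recursion consists of finitely many rational operations. It is closed, because $|\rho_{jk}|\ge1/2$ on it, so that by induction on $|n|$ no denominator vanishes at a limit point. Therefore it contains $t=1$.

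Since $\bar H_j\ne0$, (\ref{first}) also gives $H_j\ne0$. Thus the data (\ref{data}) define a lattice deformation. The differences
\[
D=J-\bar J,\qquad y=x-\bar x
\]
are continuous on $B$. By (\ref{first}), their first derivatives on each simplex are $O(h)$.

\medskip
\emph{Second order estimate.} Here we use exactness. The relations (\ref{idem}) hold both for the derivatives of $(x,J)$ and for those of $(\bar x,\bar J)$. Subtracting them, and writing $X_l=\partial_lD$, we get
\begin{gather}
\bar P_jX_l+X_j\bar P_l-\delta_{jl}X_j=O(h^2),\qquad \sum_lX_l=0, \label{lin1}\\
\bar P_k\,\partial_ly+X_k\bar\pi_l=O(h^2),\qquad k\ne l. \label{lin2}
\end{gather}
For a matrix $X$ put $X^{jk}=\bar w_jX\bar v_k$. The first relation in (\ref{lin1}) gives
\[
X_l^{jk}+(\delta_{lk}-\delta_{lj})X_j^{jk}=O(h^2).
\]
So $X_l^{jj}=O(h^2)$ for all $l$, and $X_l^{jk}=O(h^2)$ for $l\ne j,k$. The second relation then gives
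\begin{equation}
X_j^{jk}+X_k^{jk}=O(h^2). \label{sum}
\end{equation}
Hence the derivatives of $D^{jk}$ along $\partial_j+\partial_k$ and along the $\partial_l$ with $l\ne j,k$ are $O(|D|+h^2)$. This includes the case $j=k$. It remains true on segments inside a wall, where we may compute in any adjacent closed simplex.

Moving backwards along these directions, one reaches a coordinate axis from any point of $B$, and $\sum_l u^l$ decreases on the way. On the axes $D$ and $y$ are $O(h^2)$, because (\ref{data}) is the midpoint rule. So the maximum $\mu(s)$ of $|D|$ over the set $\sum_lu^l\le s$ satisfies
\[
\mu(s)\le ch^2+c\int_0^s\mu(s')\,ds'.
\]
Gronwall's inequality gives $D=O(h^2)$.

For $l\ne k$, formulas (\ref{lin2}) and (\ref{sum}) give $\bar w_k\partial_ly=\bar H_lX_l^{kl}+O(h^2)$. Hence
\[
\partial_l\bigl(\bar w_ky-\bar H_lD^{kl}\bigr)=O(|y|+h^2).
\]
Integrate this successively in the directions $l\ne k$, down to the $k$-th axis. The boundary terms containing $D$ are $O(h^2)$. So $y$ obeys the same integral inequality, and $y=O(h^2)$.

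\medskip
\emph{The potentials.} For small $h$ the set $x(B)$ lies in $U$. For $u\in\sigma$,
\[
\Phi_\sigma'(x(u))-\bar\Phi'(x(u))=D(u)+\bar\Phi'(\bar x(u))-\bar\Phi'(x(u))=O(h^2).
\]
Integration along the image of the segment from $0$ to $u$ gives the same bound for $\Phi$, and then for $F$. The structure constants depend smoothly on the basis of idempotents, so by (\ref{first}) their error is $O(h)$. The data (\ref{data}) inherit a unit or a metric from $\bar\Phi$, and section 2 shows that these propagate. We arrive at the main result.

\medskip
\textbf{Theorem 2.} \emph{Let $\bar\Phi$ be any semisimple solution of (\ref{oae}) and let $\bar x:[0,r]^N\to U$ be any canonical cube. For all sufficiently small $h=r/M$ the data (\ref{data}) define a lattice deformation with $|x-\bar x|\le ch^2$. On every cell $x(\sigma)$ its spline satisfies}
\[
|\Phi_\sigma-\bar\Phi|+|\Phi_\sigma'-\bar\Phi'|\le ch^2,\qquad |\Phi_\sigma''-\bar\Phi''|\le ch .
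\]
\emph{If $\bar\Phi$ has a unit or a metric, the spline has the same unit or metric. In the metric case also $|F_\sigma-\bar F|\le ch^2$.}
\medskip

Suppose that $\K=\R$ and that $\bar x$ is injective, as it is on a small cube. Then $\bar x$ is bi-Lipschitz, while $y$ has Lipschitz constant $O(h)$. So $x$ is injective for small $h$. By invariance of the degree, $x(B)$ eventually contains any given compact subset of the interior of $\bar x(B)$. The splines are then functions on a fixed open set, as stated in the Introduction.

The orders for $\Phi'$ and $\Phi''$ cannot be improved unless the algebra is constant on the cube. Indeed, near a point where $\bar\Phi'''\ne0$, an affine function approximates $\bar\Phi'$ on a cell no better than to order $h^2$, and a constant approximates $\bar\Phi''$ no better than to order $h$.

\section{Rigidity of the discrete and $q$-difference equations on rectangular lattices}

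We return to the lattices of [6], with $\K=\R$. Let $x=hn$ or $x^j=(1+h)^{n_j}$. Then $\Delta_jx^j=hg_j$, where $g_j=1$ in the first case and $g_j=x^j>0$ in the second. The discrete structure constants are $C_j^h=\Delta_jJ/(hg_j)$.

Call a semisimple solution of (\ref{oae}) a \emph{rectangular limit} if, for a sequence $h\to0$, there are solutions of (\ref{jac}), (\ref{quasi}) at the lattice points in $U$ such that $C_j^h-C_j\to0$ locally uniformly. In this section $a,b$ label the canonical coordinates. The eigenvalues of $C_j$ are $\omega^a_j=\partial u^a/\partial x^j$.

Suppose that at a point $x_0$ of a rectangular limit

(i) the matrices $g_1C_1,\dots,g_NC_N$ have pairwise disjoint spectra.

\noindent Put $\chi_j(z)=\det(z+g_jC_j^h)$. As usual for refactorizations, the determinant of (\ref{lax}) gives
\[
\chi_j\,T_j\chi_k=\chi_k\,T_k\chi_j .
\]
Near $x_0$ and for small $h$, the polynomials $\chi_j$ and $\chi_k$ are coprime when $j\neq k$. Then $\chi_j$ divides $T_k\chi_j$. Both are monic of degree $N$, so $T_k\chi_j=\chi_j$. In the limit the spectrum of $C_j$ depends only on $x^j$. For fixed $x^j$ the continuous function $\omega^a_j$ thus takes finitely many values, and is locally constant. Hence, near $x_0$,
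\begin{equation}
\frac{\partial^2u^a}{\partial x^j\partial x^k}=0,\qquad j\ne k. \label{sep}
\end{equation}

The same Hessian can be computed from section 4. The row with entries $\omega_j^a$ is $w_a/H_a$. By (\ref{theta}) and (\ref{c1}),
\[
dw_a=-\sum_{b\ne a}\beta_{ab}(du^b-du^a)\,w_b,\qquad
dH_a=\kappa_a\,du^a-\sum_{b\ne a}\beta_{ab}H_b\,(du^b-du^a),
\]
where $\kappa_a=\sum_b\partial H_a/\partial u^b$. Therefore
\begin{equation}
-H_a\Hess u^a=\kappa_a(\omega^a)^2+\sum_{b\ne a}\beta_{ab}H_b\,(\omega^b-\omega^a)^2. \label{hess}
\end{equation}
Call the algebra at $x_0$ \emph{generic} if it satisfies (i) and

(ii) for each $a$, no nontrivial linear combination of the $N$ squares in (\ref{hess}) is a diagonal quadratic form.

\noindent Both conditions persist near $x_0$. So (\ref{sep}) and (\ref{hess}) force $\Hess u^a=0$ for all $a$. The forms $\omega^a$, and with them the structure constants, are then constant near $x_0$.

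Let us justify the word generic. Condition (i), and condition (ii) for each $a$, are Zariski open conditions on the invertible matrix $(\omega^a_j)$. It is enough to see that each can be met separately. This is clear for (i). For fixed $a$, the $N$ linear forms in (\ref{hess}) can be an arbitrary basis. If $N\ge3$, take
\[
x^1+x^2,\qquad x^2+x^3,\qquad x^1+x^m\quad(3\le m\le N).
\]
The off-diagonal parts of their squares are distinct monomials, so (ii) holds for this $a$.

If the first basis vector is required to be the unit, then $\omega_1^a=1$ for all $a$. The differences $\omega^b-\omega^a$ are then an arbitrary basis of linear forms in $x^2,\dots,x^N$. For $N\ge4$ we use the same example in these variables, together with $\omega^a=x^1+x^2$.

For $N=3$ with a unit, (\ref{sep}) is still an obstruction. The Frobenius manifold $A_3$ has flat coordinates $t_1,t_2,t_3$, and its canonical coordinates are the critical values $u^a=W(p_a)$ of
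\[
W(p)=\tfrac14p^4+t_3p^2+t_2p+t_1+\tfrac12t_3^2
\]
(see [4]). We work where the critical points $p_a$ are real and distinct. Then
\[
du^a=dt_1+p_a\,dt_2+(p_a^2+t_3)\,dt_3,\qquad
\Hess u^a=dt_3^2-\frac{(dt_2+2p_a\,dt_3)^2}{3p_a^2+2t_3}.
\]
Take a lattice of shifts in any linear coordinates, and let $\xi,\zeta$ be two of its three basis vectors.

The function $du^a(\xi)-du^b(\zeta)$ does not vanish on any open set. For $a=b$ this holds because $p_a$ and $t_3$ are independent variables. For $a\ne b$ use the independent variables $p_a,p_b$, with $2t_3=-(p_a^2+p_ap_b+p_b^2)$. Vanishing would give $\xi_2=\xi_3=\zeta_2=\zeta_3=0$, so that $\xi$ and $\zeta$ would be parallel. Thus (i) holds on a dense open set. There (\ref{sep}) requires
\[
\xi_3\zeta_3\,(3p_a^2+2t_3)=(\xi_2+2p_a\xi_3)(\zeta_2+2p_a\zeta_3)
\]
identically in $p_a,t_3$. The coefficient of $t_3$ gives $\xi_3\zeta_3=0$. So one factor on the right vanishes identically, and $\xi$ or $\zeta$ is parallel to $\partial/\partial t_1$. This cannot hold for all three pairs of vectors of a basis. We have proved

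\medskip
\textbf{Theorem 3.} \emph{A rectangular limit, for shifts or for $q$-shifts, has constant structure constants near every point where its algebra is generic. Generic algebras form a dense open set of semisimple algebras for $N\ge3$. For $N\ge4$ they also form a dense open set among those whose first basis vector is the unit. No open part of the real semisimple Frobenius manifold $A_3$ is a limit of solutions of (\ref{kon}) on lattices of shifts, in any flat coordinates.}

\section{Conclusion}

Equation (\ref{kon}) has the correct formal limit, but it cannot reproduce a nontrivial smooth deformation of a generic algebra. The obstruction is the conservation of the spectra of the matrices $\Delta_jJ$. On a moving lattice these spectra can be fixed as $\{h,0,\dots,0\}$. The same relation (\ref{quasi}) then yields strictly associative algebras and reaches all semisimple deformations.

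The resulting structure constants are piecewise constant, and jump only across the walls $u^j-u^k\in h\mathbb Z$ and $u^j\in h\mathbb Z$. In this respect the construction resembles front tracking for conservation laws [16], although here the equation itself is not modified.

Semisimplicity is essential to our proofs, and an Euler field is not preserved by the construction. Theorem 3 concerns equation (\ref{kon}) and its $q$-version; it makes no claim about the other discrete equations of [6--8].

\bigskip
\textbf{References}
\bigskip

1. Gerstenhaber M., 1964 On the deformation of rings and algebras, Ann. Math., \textbf{79}, 59--103.

2. Witten E., 1990 On the structure of the topological phase of two-dimensional gravity, Nucl. Phys., \textbf{B 340}, 281--332.

3. Dijkgraaf R., Verlinde H. and Verlinde E., 1991 Topological strings in $d<1$, Nucl. Phys., \textbf{B 352}, 59--86.

4. Dubrovin B., 1996 Geometry of 2D topological field theories, Lecture Notes in Math., \textbf{1620}, 120--348.

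5. Losev A. and Manin Yu.I., 2004 Extended modular operad, in: Frobenius manifolds, Aspects of Math., \textbf{E36}, 181--211.

6. Konopelchenko B.G., 2008 Discrete, q-difference deformations of associative algebras and integrable systems, arXiv:0809.1938.

7. Konopelchenko B.G., 2008 Continuous-discrete integrable equations and Darboux transformations as deformations of associative algebras, arXiv:0809.3852.

8. Konopelchenko B.G., 2009 Discrete integrable systems and deformations of associative algebras, arXiv:0904.2284.

9. Akhmetshin A.A., Krichever I.M. and Volvovski Y.S., 1999 Discrete analogs of the Darboux--Egoroff metrics, Proc. Steklov Inst. Math., \textbf{225}, 16--39; arXiv:hep-th/9905168.

10. Doliwa A. and Santini P.M., 1999 The symmetric, D-invariant and Egorov reductions of the quadrilateral lattice, arXiv:solv-int/9907012.

11. Bobenko A.I., Matthes D. and Suris Yu.B., 2003 Discrete and smooth orthogonal systems: $C^\infty$-approximation, arXiv:math/0303333.

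12. Veselov A.P., 2003 Yang--Baxter maps and integrable dynamics, Phys. Lett. A, \textbf{314}, 214--221.

13. Hoffmann T., Sageman-Furnas A.O. and Steinmeier J., 2024 Skew parallelogram nets and universal factorization, arXiv:2401.08467.

14. Freudenthal H., 1942 Simplizialzerlegungen von beschr\"ankter Flachheit, Ann. Math., \textbf{43}, 580--582.

15. Pavlov M.V. and Sergyeyev A., 2012 Oriented associativity equations and symmetry consistent conjugate curvilinear coordinate nets, arXiv:1204.2514.

16. Dafermos C.M., 1972 Polygonal approximations of solutions of the initial value problem for a conservation law, J. Math. Anal. Appl., \textbf{38}, 33--41.

\end{document}
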